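# A short proof of the Armentano–Wschebor theorem on perturbed systems of polynomial equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P_i(t)+X_i(t)=0$, $i=1,\dots,m$, be a system of polynomial equations in $t\in\mathbb R^m$, where the signal $P$ is deterministic and the noise $X$ is centered, Gaussian and orthogonally invariant. Armentano and Wschebor proved that, under certain conditions on the signal-to-noise ratio, the mean number of roots is smaller than that of the noise alone by a factor geometric in $m$. We give a short proof. After the Rice formula, it needs only the triangle inequality and one exact integration. It also gives a better rate and requires no bound on the degrees.

## 1. Introduction and main result

For a system $F=(F_1,\dots,F_m)$ of $m$ real equations in $m$ unknowns, write $N^F$ for the number of points $t\in\mathbb R^m$ with $F(t)=0$. We are concerned with $E(N^F)$ when the $F_i$ are random polynomials of degrees $d_i$ and $m$ is large.

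For $m=1$ the question goes back to Kac [6]. For systems, Shub and Smale [10] obtained the value $(d_1\cdots d_m)^{1/2}$ for a particular centered Gaussian model; see also Edelman and Kostlan [5]. Azaïs and Wschebor [3] used the Rice formula to treat centered models invariant under the orthogonal group. Armentano and Wschebor [2] then added a deterministic signal $P$ to such a noise $X$, and proved that

$$E(N^{P+X})\le C\theta^m E(N^X),\qquad 0<\theta<1, \tag{1}$$

under the hypotheses recalled below. Their theorem is surveyed in [1], and we know of no proof other than theirs.

The purpose of this note is to simplify that proof. We keep from [2] the normalization of the field, the use of the Rice formula, the factorization of a determinant into distances, and the separation of a ball from its complement. We replace the two technical parts.

- In [2], the effect of the signal on the Jacobian is controlled by a second-order estimate for the mean length of a shifted Gaussian vector. The triangle inequality turns out to be enough.
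- In [2], the contribution of the ball is controlled by separate upper and lower estimates of radial integrals. The lower one needs an auxiliary cut-off, an integration by parts and a threshold on $m$. We observe instead that the density of roots of the noise, multiplied by the square root of the function $h$ below, is an exact divergence.

The second observation is a radial version of the change of variables by a moment map, used for sparse systems by Malajovich and Rojas [7] and Mathis [9]. Other estimates for non-centered Gaussian determinants, not needed here, are in [8].

The setting is that of [2]. The random polynomials $X_1,\dots,X_m$ are independent, centered and Gaussian, with

$$E(X_i(s)X_i(t))=Q_i(\langle s,t\rangle).$$

Here $Q_i$ is a polynomial of degree $d_i$ with non-negative coefficients, and $Q_i,Q_i'>0$ on $[0,\infty)$. The deterministic polynomial $P_i$ has degree $d_i$. All these data may vary with $m$. For $u\ge0$ and $t\in\mathbb R^m$, set

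$$q_i(u)=\frac{Q_i'(u)}{Q_i(u)},\qquad h_i(u)=1+u\,\frac{q_i'(u)}{q_i(u)},\qquad f_i(t)=\frac{P_i(t)}{\sqrt{Q_i(\|t\|^2)}}.$$

With $\partial_\rho$ denoting the radial derivative, let

$$H_i=\sup_t\,(1+\|t\|)\,\|\nabla f_i(t)\|,\qquad K_i=\sup_{t\ne0}\,(1+\|t\|^2)\,|\partial_\rho f_i(t)|.$$

Both are finite, because $f_i(\rho\omega)$ extends to a smooth function of $(1/\rho,\omega)\in[0,1]\times S^{m-1}$.

In the following hypotheses, $\underline q,\underline h,\overline h,r_0,\ell$ are positive constants independent of $m$.

**(H₁)** The functions $h_1,\dots,h_m$ coincide. Their common value is denoted by $h$.

**(H₂)** There are positive numbers $D_i,E_i$, bounded uniformly in $i$ and $m$, such that for $u\ge0$,

$$0\le D_i-(1+u)q_i(u)\le\frac{E_i}{1+u}, \tag{2}$$

$$(1+u)q_i(u)\ge\underline q,\qquad \underline h\le(1+u)h(u)\le\overline h. \tag{3}$$

**(H₃)** As $m\to\infty$,

$$A_m=\frac1m\sum_{i=1}^m\frac{H_i^2}{i}\to0,\qquad B_m=\frac1m\sum_{i=1}^m\frac{K_i^2}{i}\to0.$$

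**(H₄)** $f_i(t)^2\ge\ell$ for every $i$ and every $t$ with $\|t\|\ge r_0$.

Since $uq_i(u)\to d_i$ as $u\to\infty$, condition (2) forces $D_i=d_i$, and so

$$q_i(u)\le \frac{d_i}{1+u}. \tag{4}$$

Our bound is expressed through the quantities

$$b_i=\Big(\frac{H_i^2}{\underline q}+\frac{K_i^2}{\underline q\,\underline h}\Big)^{1/2},\qquad \varepsilon_m=\frac1m\sqrt{\frac\pi2}\,\sum_{i=1}^m\frac{b_i}{\sqrt i},$$

$$\beta=\frac{r_0}{\sqrt{1+r_0^2}},\qquad C_0=\Big(\frac{(1+r_0^2)\,\overline h}{\underline h}\Big)^{1/2}.$$

**Theorem 1.** *Assume* (H₁)–(H₄). *Then $\varepsilon_m\to0$, and for every $m$,*

$$E(N^{P+X})\le e^{m\varepsilon_m}\big(C_0\beta^m+e^{-m\ell/2}\big)\,E(N^X). \tag{5}$$

*In particular, for each $\theta$ with $\theta_0:=\max\{\beta,e^{-\ell/2}\}<\theta<1$, inequality* (1) *holds for all $m$, with*

$$C=(1+C_0)\sup_m\,(e^{\varepsilon_m}\theta_0/\theta)^m<\infty.$$

### 1.1. Remarks on the statement of Theorem 1

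1. The last assertion contains Theorem 2 of [2]. The rate given there is $\theta=(1+\theta_1)/2$, where $\theta_1=\max\{r_0/\sqrt{r_0^2+1/2},\,e^{-\ell/2}\}$. Since $\theta_1\ge\theta_0$, that value is admissible here, and so are smaller ones.

2. The proof of (5) uses only (H₁), (3), (4) and (H₄). The constants $E_i$ play no role, and the degrees need not be bounded.

3. Hypothesis (H₃) serves only to ensure that $\varepsilon_m\to0$. If the equations are numbered so that $b_1\le\dots\le b_m$, Chebyshev's sum inequality gives $\varepsilon_m\le\sqrt{2\pi}\,m^{-3/2}\sum_i b_i$. So (H₃) can be replaced by the weaker condition $\sum_i(H_i+K_i)=o(m^{3/2})$, which does not depend on the order of the equations.

## 2. Some examples

### 2.1. Shub–Smale noise

Let $Q_i(u)=(1+u)^{d_i}$, with arbitrary even degrees $d_i\ge2$. Then $q_i=d_i/(1+u)$ and $h=1/(1+u)$, so (3) and (4) hold with $\underline q=2$ and $\underline h=\overline h=1$. For $\lambda\ge1$, consider the signal

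$$P_i(t)=\lambda\,(\|t\|^2-1)(1+\|t\|^2)^{d_i/2-1},$$

which vanishes on the whole unit sphere. Here $f_i=\lambda(\|t\|^2-1)/(\|t\|^2+1)$, so $K_i=2\lambda$ and $H_i\le3\lambda$. We may take $r_0=2$ and $\ell=9/25$. By Remark 2 and the Shub–Smale formula,

$$E(N^{P+X})\le(1+\sqrt5)\,e^{7\lambda\sqrt m}\,(2/\sqrt5)^m\,(d_1\cdots d_m)^{1/2}.$$

Thus, if $\lambda=o(\sqrt m)$, inequality (1) holds for every $\theta>2/\sqrt5\approx0.894$. For $d_i=2$ and $\lambda=1$, the value obtained in [2] is about $0.971$.

### 2.2. Covariances with only real roots

Let $Q_i(u)=\prod_{k=1}^d(u+\alpha_k)$ for all $i$, where $1\le\alpha_k\le\overline\alpha$. Then $q_i=\sum_k(u+\alpha_k)^{-1}$, and $h$ is a weighted average of the numbers $\alpha_k/(u+\alpha_k)$. Hence (3) and (4) hold with $\underline q=1/\overline\alpha$, $\underline h=1$ and $\overline h=\overline\alpha$. The bound on $d$ imposed on this model in [2] can therefore be dropped.

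## 3. Proof of Theorem 1

Throughout, $u=\|t\|^2$, and the functions $q_i$, $h$ and $w:=(q_1\cdots q_m)^{1/2}$ are evaluated at $u$ unless another argument is shown. Let $g_1,\dots,g_m$ be independent standard normal vectors in $\mathbb R^m$. For $a=(a_1,\dots,a_m)\in(\mathbb R^m)^m$, put

$$\Delta(a)=E\,|\det(g_1+a_1,\dots,g_m+a_m)|.$$

**Step 1: the Rice formula.** We use the following standard result [4, Theorem 6.2]. Let $Z:\mathbb R^m\to\mathbb R^m$ be a Gaussian field with $C^1$ paths. Suppose that each $Z(t)$ has a density $p_{Z(t)}$, and that almost surely $\det Z'\neq0$ at every zero of $Z$. Then

$$E(N^Z)=\int_{\mathbb R^m}E\big(|\det Z'(t)|\ \big|\ Z(t)=0\big)\,p_{Z(t)}(0)\,dt.$$

Take $Z_i=(P_i+X_i)/\sqrt{Q_i(u)}$. Then $N^Z=N^{P+X}$, and $Z(t)$ is normal with mean $f(t)=(f_1(t),\dots,f_m(t))$ and identity covariance. The condition on the zeros follows from Sard's theorem, because $X(0)$ has a density and is independent of $X-X(0)$.

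The covariance of $Z_i$ is $R_i(s,t)=Q_i(\langle s,t\rangle)/\sqrt{Q_i(\|s\|^2)Q_i(\|t\|^2)}$. Near the diagonal,

$$\nabla_sR_i(s,t)=R_i(s,t)\,\big[q_i(\langle s,t\rangle)\,t-q_i(\|s\|^2)\,s\big].$$

This vanishes at $s=t$, so $Z'(t)$ is independent of $Z(t)$. Differentiating in $t$ and setting $s=t$ gives

$$\operatorname{Var}(\nabla Z_i(t))=q_iI+q_i'\,tt^{\top}=q_i\Sigma_t,$$

where $\Sigma_t$ multiplies $t$ by $h$ and is the identity on $t^\perp$. By (H₁), $\Sigma_t$ does not depend on $i$. The gradients $\nabla Z_i(t)$ thus have the joint law of the vectors

$$(q_i\Sigma_t)^{1/2}\,(g_i+a_i(t)),\qquad\text{where } a_i(t)=(q_i\Sigma_t)^{-1/2}\,\nabla f_i(t).$$

Since $\det\Sigma_t=h$, we obtain

$$E(N^{P+X})=(2\pi)^{-m/2}\int_{\mathbb R^m}\Delta(a(t))\,e^{-\|f(t)\|^2/2}\,\sqrt h\,w\,dt.$$

The same formula, with $a=0$ and $f=0$, gives $E(N^X)$. The function $\sqrt h\,w$ is positive and is $O(\|t\|^{-m-1})$ at infinity, so it is proportional to the density of a probability measure $\nu$ on $\mathbb R^m$. Dividing the two formulas,

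$$\frac{E(N^{P+X})}{E(N^X)}=\int\frac{\Delta(a(t))}{\Delta(0)}\,e^{-\|f(t)\|^2/2}\,d\nu(t). \tag{6}$$

**Step 2: the signal.** By (3), for $t\ne0$,

$$\|a_i(t)\|^2\le\frac{\|\nabla f_i(t)\|^2}{q_i}+\frac{|\partial_\rho f_i(t)|^2}{q_ih}\le b_i^2.$$

Lemma 1 below therefore gives $\Delta(a(t))/\Delta(0)\le e^{m\varepsilon_m}$. Outside the ball $V=\{\|t\|\le r_0\}$ we have $\|f\|^2\ge m\ell$, by (H₄). Hence (6) yields

$$\frac{E(N^{P+X})}{E(N^X)}\le e^{m\varepsilon_m}\big(\nu(V)+e^{-m\ell/2}\big). \tag{7}$$

**Step 3: the ball.** By the definition of $h$,

$$\operatorname{div}(w\,t)=w\sum_{i=1}^m\Big(1+u\,\frac{q_i'}{q_i}\Big)=m\,h\,w.$$

If $v_m$ denotes the volume of the unit ball, the divergence theorem gives

$$\int_{\|t\|\le r}h\,w\,dt=v_m\prod_{i=1}^m\big(r^2q_i(r^2)\big)^{1/2}.$$

As $r\to\infty$, the right-hand side tends to $v_m(d_1\cdots d_m)^{1/2}$. By (3), we have $\sqrt h\ge h/\sqrt{\overline h}$ everywhere, and $\sqrt h\le h\sqrt{(1+r_0^2)/\underline h}$ on $V$. Therefore, using (4) in the last inequality,

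$$\nu(V)=\frac{\int_V\sqrt h\,w\,dt}{\int_{\mathbb R^m}\sqrt h\,w\,dt}\le C_0\,\frac{\int_Vh\,w\,dt}{\int_{\mathbb R^m}h\,w\,dt}=C_0\prod_{i=1}^m\Big(\frac{r_0^2\,q_i(r_0^2)}{d_i}\Big)^{1/2}\le C_0\beta^m.$$

Together with (7), this proves (5). Finally, the Cauchy–Schwarz inequality and (H₃) give

$$\varepsilon_m^2\le\frac{\pi}{2m}\sum_{i=1}^m\frac{b_i^2}{i}=\frac\pi2\Big(\frac{A_m}{\underline q}+\frac{B_m}{\underline q\,\underline h}\Big)\to0.$$

So $e^{\varepsilon_m}\theta_0<\theta$ for all large $m$, the constant $C$ is finite, and (1) follows from (5). ∎

### 3.1. Auxiliary lemma

**Lemma 1.** *For all $a_1,\dots,a_m\in\mathbb R^m$,*

$$\Delta(a)\le\Delta(0)\,\exp\Big(\sqrt{\frac\pi2}\,\sum_{j=1}^m\frac{\|a_j\|}{\sqrt j}\Big).$$

**Proof.** Let $\kappa_j=E\|\xi\|$, where $\xi$ is standard normal in $\mathbb R^j$. Since $\|\xi\|\ge(|\xi_1|+\dots+|\xi_j|)/\sqrt j$, we have $\kappa_j\ge\sqrt{2j/\pi}$.

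Let $\Pi_j$ be the orthogonal projection onto the orthogonal complement of the span of the vectors $g_k+a_k$, $k>j$. Almost surely it has rank $j$, and

$$|\det(g_1+a_1,\dots,g_m+a_m)|=\prod_{j=1}^m\|\Pi_j(g_j+a_j)\|.$$

The $j$-th factor depends only on $g_j,\dots,g_m$. By the triangle inequality, its conditional mean given $g_{j+1},\dots,g_m$ is at most $\kappa_j+\|a_j\|$. It equals $\kappa_j$ when $a_j=0$. Integrating out $g_1,g_2,\dots,g_m$ in this order, we get

$$\frac{\Delta(a)}{\Delta(0)}\le\prod_{j=1}^m\Big(1+\frac{\|a_j\|}{\kappa_j}\Big)\le\exp\Big(\sum_{j=1}^m\frac{\|a_j\|}{\kappa_j}\Big).$$

The lower bound on $\kappa_j$ finishes the proof. ∎

*Remark.* In place of $m\varepsilon_m$, the argument of [2] has the exponent $\frac12\sum_ib_i^2/i$, which is also $o(m)$ and may be smaller. This refinement is not needed for Theorem 1, but it too can be obtained briefly.

The even function $\gamma(s)=E|\xi_1+s|$ satisfies $\gamma''(s)=\sqrt{2/\pi}\,e^{-s^2/2}\le\gamma(0)$, so $\gamma(s)\le\gamma(0)(1+s^2/2)$. For $c\in\mathbb R^j$, put $s=\langle c,\omega\rangle$ and average over $\omega\in S^{j-1}$. The average of $|\langle x,\omega\rangle|$ is a fixed multiple of $\|x\|$, and that of $\langle c,\omega\rangle^2$ is $\|c\|^2/j$. Hence

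$$E\|\xi+c\|\le\kappa_j\Big(1+\frac{\|c\|^2}{2j}\Big),$$

which is the inequality of [2, Lemma 1]. Using it instead of the triangle inequality shows that (5) also holds with $\frac12\sum_ib_i^2/i$ in place of $m\varepsilon_m$.
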